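\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}

\title{Concentration via high-temperature surrogates, with sharp bounds for every ferromagnetic exponential random graph model}
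\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, how strongly Lipschitz observables concentrate in the ferromagnetic exponential random graph model. The result holds at every parameter, including critical points and critical windows, both for the full measure and inside metastable wells. The upper and lower bounds match for each Lipschitz vector and each moment. The answer is the sum of the bound for independent edges and a moment of an explicit one-dimensional law. This sharpens an inequality of Winstein and removes its nondegeneracy hypothesis. For non-global wells and interactions of either sign, we find the exact condition under which the bound holds in a cut distance ball, and we show that it can fail. We also prove concentration for convex observables and, in nondegenerate wells, a gradient inequality for arbitrary observables.
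\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An exponential random graph model (ERGM) reweights the graphs on $[n]$ according to the densities of a few small patterns. Fix simple graphs $G_i=(V_i,E_i)$ for $0\le i\le K$, with $G_0$ a single edge, and fix $\bm\beta\in\R^{1+K}$. Let $\cE=\binom{[n]}2$. The ERGM is the measure $\tilde\mu(x)\propto e^{H(x)}$ on $\Omega=\{0,1\}^{\cE}$, where
\[
H(x)=n^2\sum_{i=0}^K\beta_i\,t(G_i,x)
\]
and $t(G,x)$ is the homomorphism density. The model is \emph{ferromagnetic} if $\beta_1,\dots,\beta_K\ge0$. Given $v\in\R_{\ge0}^{\cE}$, an observable $f:\Omega\to\R$ is \emph{$v$-Lipschitz} if flipping the edge $e$ never changes it by more than $v_e$. We ask how large the fluctuations of such an observable can be.

\subsection{Phases and metastable wells}

The first-order behavior of a ferromagnetic ERGM is governed by
\[
L(p)=h(p)-I(p),\qquad h(p)=\sum_i\beta_ip^{|E_i|},\qquad I(p)=\tfrac12p\log p+\tfrac12(1-p)\log(1-p).
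\]
Chatterjee and Diaconis \cite{CD} proved that a sample is close in cut distance to a constant graphon whose value lies in the set $M_{\bm\beta}$ of global maximizers of $L$. Call a local maximizer $p^*$ \emph{degenerate} if $L''(p^*)=0$. In the subcritical regime, where $L$ has one stationary point and it is nondegenerate, the Glauber dynamics mixes rapidly \cite{BBS}. When there are several nondegenerate local maximizers, each is surrounded by a \emph{metastable well} which traps the dynamics. Bresler, Nagaraj and Nichani \cite{BNN} proved rapid mixing from a warm start in the well of a nondegenerate global maximizer. They also found bottlenecks inside such wells, caused by a single vertex of abnormal degree.

\subsection{Earlier work on concentration}

Sambale and Sinulis \cite{SS} proved log-Sobolev inequalities for the ERGM under Dobrushin's condition. Ganguly and Nam \cite{GN} obtained a Poincar\'e inequality, and Gaussian tails at scale $\sqrt{\|v\|_1\|v\|_\infty}$, throughout the subcritical regime. Our starting point is the main theorem of Winstein \cite{W1}. It concerns a ferromagnetic ERGM conditioned on a small cut distance ball around a nondegenerate global maximizer. For this measure $\mu$ and $\lambda\le c\|v\|_1$, it gives
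\begin{equation}\label{eq:old}
\mu\big[|f-\E_\mu f|>\lambda\big]\le2\exp\Big(-c\max\Big\{\frac{\lambda^2}{n^2\|v\|_\infty^2},\ \frac{\lambda^2}{\|v\|_1\|v\|_\infty}-e^{C\lambda/\|v\|_\infty-cn}\Big\}\Big)+e^{-cn}.
\end{equation}
This line of work continued in \cite{W2,W3,MW}. In \cite{W1} it is suggested that the true scale is $\|v\|_2$ and that non-global maximizers should behave in the same way. Degenerate maximizers are excluded there.

More is known about the edge count and other subgraph counts. Liu, Liu and Lu \cite{LLL} prove moderate deviations for them in the subcritical regime. Critical limit laws are due to Mukherjee and Xu \cite{MX} for two-stars, to Liu, Shao, Shi and Xu \cite{LSSX} for triangles, and to Miao and Zhao \cite{MZ} for general ferromagnetic models with one global maximizer. The last two papers discovered that a finite-size correction can change the critical exponents.

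\subsection{Statement of results and some proof ideas}

\subsubsection{Concentration inequality}

Let $v_1^*\ge v_2^*\ge\cdots$ be the entries of $v$ in decreasing order, and put
\[
\|v\|_{(q)}=\sum_{j\le q}v_j^*+\sqrt q\,\Big(\sum_{j>q}(v_j^*)^2\Big)^{1/2}\le2\sqrt q\,\|v\|_2 .
\]
Hitczenko \cite{Hit} proved that $\|\sum_e\epsilon_ev_e\|_q\asymp\|v\|_{(q)}$ for independent uniform signs $\epsilon_e$ and all $q\ge2$, with universal constants.

\begin{theorem}[Informal, see Theorem \ref{thm:main} and Lemma \ref{lem:ferro}]\label{thm:informal}
Take any ferromagnetic ERGM, and let $\mu$ be one of the following:
\begin{enumerate}[label=(\alph*),nosep]
\item the full measure;
\item the measure conditioned on a small cut distance ball around any global maximizer;
\item the measure conditioned on a small cut distance ball around any local maximizer, with all normalized degrees confined to a short interval around that maximizer.
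\end{enumerate}
Then for all $v$ and all $q\ge2$,
\begin{equation}\label{eq:main}
\sup_{f\ v\text{-Lipschitz}}\|f-\E_\mu f\|_{L^q(\mu)}\ \asymp\ \|v\|_{(q)}+\|v\|_1\,\|\Theta-\E\Theta\|_q .
\end{equation}
Here $\Theta$ is a real random variable with density proportional to $e^{n^2L+nL_1}$ near the relevant maximizers, and $L_1$ is the explicit function \eqref{eq:L1}.
\end{theorem}

The constants are locally uniform in $\bm\beta$, so \eqref{eq:main} also describes critical windows and the passage through phase coexistence. The theorem extends to interactions of either sign under a one-dimensional condition which we call \emph{vertex stability}. We do not treat wells around nonconstant graphons.

\subsubsection{Applications}

In a nondegenerate well, \eqref{eq:main} gives the tail bound $2e^{-c\lambda^2/\|v\|_2^2}$ for all $\lambda$, which contains \eqref{eq:old}. At a critical point new regimes appear. For example, at the critical point of the edge--triangle model, Corollary \ref{cor:tails} gives
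\begin{equation}\label{eq:triangle}
\tilde\mu\big[|f-\E f|>\lambda\big]\le2\exp\Big(-c\min\Big\{\frac{\lambda^2}{\|v\|_2^2},\ \frac{n^{4/3}\lambda^2}{\|v\|_1^2}+\frac{n^2\lambda^4}{\|v\|_1^4}\Big\}\Big)\qquad(\lambda\ge0).
\end{equation}
The largest variance of a $v$-Lipschitz observable there has order $\|v\|_2^2+n^{-4/3}\|v\|_1^2$.

Theorem \ref{thm:beyond} goes beyond Lipschitz vectors. It gives the sharp analogue of \eqref{eq:main} for convex observables. In nondegenerate wells it also bounds the moments of any observable by moments of its gradient. Finally, Theorem \ref{thm:necessary} shows that vertex stability is necessary for the bound to hold in a plain cut distance ball. It also exhibits a nondegenerate, non-global ferromagnetic well in which even \eqref{eq:old} is false. Thus the degree restriction in (c) cannot be dropped.

\subsubsection{Some proof ideas}

We first reveal the edge density up to a Gaussian error of size $1/n$. The conditional measure is an ERGM with an extra negative interaction, and it is nondegenerate even if the original model is critical. It is no longer monotone, so the couplings used in \cite{GN,W1} are unavailable.

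We compare it instead with a \emph{surrogate} measure, obtained by switching the interaction off slowly outside the well and at vertices of abnormal degree. The surrogate satisfies tensorization of entropy with a constant independent of $n$. Vertex stability implies that the density of the true measure with respect to the surrogate is bounded in $L^{1+\tau}$. H\"older's inequality then transfers moment bounds with no additive error.

Several ingredients have precedents. Monmarch\'e \cite{Mon} modifies the energy outside a well to study mean-field diffusions. Miao and Zhao \cite{MZ} prove a quadratic gap for the one-vertex potential at ferromagnetic critical points, and they modify the dynamics of one row of the adjacency matrix. Up to counting conventions and normalization, $L_1$ is their finite-size correction. We derive it again because we need it uniformly and for signed interactions.

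\subsection{Outline of the paper}

Section \ref{sec:review} collects the facts we need about the Hamiltonian. Section \ref{sec:criterion} proves a general criterion for tensorization of entropy. The main theorem is proved in Section \ref{sec:proof}, and its applications in Section \ref{sec:applications}.

\section{Review of the exponential random graph model}\label{sec:review}

\subsection{Notation and large deviations}

Let $N=|\cE|$, let $\pi_p$ be the law of the Erd\H{o}s--R\'enyi graph with density $p$, and let $\phi(z)=e^z/(1+e^z)$. We write $\KL$ for relative entropy, and $\KL(u\|p)\ge2(u-p)^2$ for its value on Bernoulli laws. The discrete derivative is $\partial_ef(x)=f(x^{+e})-f(x^{-e})$, and $|\nabla f|^2=\sum_e(\partial_ef)^2$. For functions on $[0,1]^{\cE}$, the symbols $D_e$ and $D_u$ denote ordinary partial and directional derivatives. The Euclidean norm is $|\cdot|$. Throughout, $n$ is sufficiently large.

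We view $x\in[0,1]^{\cE}$ as a symmetric matrix with zero diagonal. For a symmetric matrix $M$, let $t(F,M)$ be the average of $\prod_{ww'\in E(F)}M_{\psi(w)\psi(w')}$ over all maps $\psi:V(F)\to[n]$. The edge count is $S(x)=\sum_ex_e$ and the edge density is $\rho(x)=2S(x)/n^2$. Given $p\in(0,1)$, put
\[
M=x-p,\qquad m_i=\frac1n\sum_jM_{ij}=\frac{\deg_i}n-p,\qquad \bar m=\rho-p,\qquad\sigma^2=p(1-p),
\]
where $p$ is subtracted from every entry, including the diagonal. The cut norm is $\|M\|_\square=n^{-2}\max_{A,A'}|\sum_{A\times A'}M_{ij}|$. For a closed interval $J\subseteq[0,1]$, define the well
\[
B_\eta(p,J)=\{x\in\Omega:\ \|x-p\|_\square<\eta,\ \ \deg_i/n\in J\text{ for all }i\}.
\]
Thus $B_\eta(p)=B_\eta(p,[0,1])$ is the cut distance ball used in \cite{W1}.

\begin{theorem}[\cite{CD}, Theorems 3.2 and 4.1]\label{thm:CD}
If $\bm\beta$ is ferromagnetic and $\eta>0$, then $\tilde\mu$ gives mass at most $Ce^{-cn^2}$ to the complement of $\bigcup_{p^*\in M_{\bm\beta}}B_\eta(p^*)$.
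\end{theorem}

For any real $\bm\beta$, the local maximizers of $L$ lie in $(0,1)$. They are strict and finite in number, because $L''$ is a nonzero rational function.

\subsection{Expansion around a constant graphon}

Let $\cF$ be a finite list of graphs, each with at least two edges and no isolated vertices. We take it to contain all such subgraphs of the $G_i$, as well as the two-star $K_{1,2}$, the matching $2K_2$ and the triangle $K_3$. Substituting $x=p+M$ gives
\begin{equation}\label{eq:expand}
H=n^2\big(h(p)+h'(p)\bar m\big)+\cN,\qquad\cN=n^2\sum_{F\in\cF}c_F\,t(F,M).
\end{equation}
Here $c_F=\sum_i\beta_i\,\mathrm{sub}(F,G_i)\,p^{|E_i|-|E(F)|}$, where $\mathrm{sub}(F,G_i)$ counts the edge subsets of $G_i$ forming a copy of $F$. If $L'(p)=0$, then $e^H\propto e^{\cN}\pi_p$. Set
\[
a=c_{K_{1,2}},\qquad b=c_{2K_2},\qquad c_\triangle=c_{K_3},\qquad Q(y)=\sum_{k\ge2}c_{K_{1,k}}\,y^k.
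\]
Let $R$ collect the terms of $\cN$ in which $F$ is neither a star nor $2K_2$. Then
\begin{equation}\label{eq:split}
\cN=n\sum_iQ(m_i)+bn^2\bar m^2+R,\qquad L''(p)=2(a+b)-\frac1{2\sigma^2}.
\end{equation}
A vertex of degree $un$ gains energy $nQ(u-p)$ and loses entropy $n\KL(u\|p)$. This motivates the following definition.

\begin{definition}
Let $J$ contain $p$ in its interior. We say that $p$ is \emph{vertex-stable on $J$} if
\[
\sup_{u\in J\setminus\{p\}}\frac{Q(u-p)}{\KL(u\|p)}<1 .
\]
\end{definition}

The quotient extends to a continuous function of $(\bm\beta,p,u)$, with value $2a\sigma^2$ at $u=p$. Vertex stability is therefore an open condition, and it implies $2a\sigma^2<1$.

\begin{lemma}\label{lem:ferro}
In a ferromagnetic model, every local maximizer of $L$ is vertex-stable on some interval, and every global maximizer is vertex-stable on $[0,1]$.
\end{lemma}

\begin{proof}
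At a local maximizer, \eqref{eq:split} and $b\ge0$ give $2a\sigma^2\le\frac12$. The first claim follows by continuity.

Now let $p$ be a global maximizer. Put $y=u/p$ and $g_d(y)=\int_1^y(z^{d-1}-1)\,dz\ge0$ for $d\geq1$. Ignoring isolated vertices,
\[
Q(u-p)=\sum_i\beta_ip^{|E_i|}\sum_{w\in V_i}\deg(w)\,g_{\deg(w)}(y).
\]
For $d<k$, the ratio $g_d/g_k$ extends continuously to $[0,1/p]$, with value $\frac{d-1}{k-1}$ at $1$, and it is everywhere less than $1$. A graph with $k\ge2$ edges has maximum degree at most $k$ and has a vertex of degree between $1$ and $k-1$. Hence there is $\gamma<1$ such that
\[
Q(u-p)\le\gamma\sum_i2|E_i|\,\beta_ip^{|E_i|}g_{|E_i|}(y)=2\gamma\big(h(u)-h(p)-h'(p)(u-p)\big)\le\gamma\,\KL(u\|p).
\]
The last step uses $L(u)\le L(p)$ and $L'(p)=0$.
\end{proof}

Counting the maps which identify at most one pair of vertices gives $\E_{\pi_p}H=n^2h(p)+nh_1(p)+O(1)$, where
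\[
h_1(p)=\sum_i\beta_i\Big(\sum_{\{w,w'\}\notin E_i}p^{|E_i|-\operatorname{codeg}(w,w')}-\binom{|V_i|}2p^{|E_i|}\Big).
\]
The inner sum runs over nonadjacent pairs of distinct vertices of $G_i$, and $\operatorname{codeg}$ counts common neighbors. Wherever $2a\sigma^2<1$, define
\begin{equation}\label{eq:L1}
L_1=h_1+I+\Upsilon,\qquad\Upsilon=-\tfrac12\log(1-2a\sigma^2)-a\sigma^2+3c_\triangle^2\sigma^6,
\end{equation}
with $a$, $c_\triangle$ and $\sigma$ regarded as functions of $p$.

\subsection{Derivative estimates}

Let $r$ be the operator norm of $M/n$, and let $s=t(C_4,M)^{1/4}$ be its Schatten $4$-norm. Since $|M_{ij}|\le1$, we have the standard bounds
\begin{equation}\label{eq:norms}
\|M\|_\square\le r\le s\le(4\|M\|_\square)^{1/4},\qquad\frac1n\sum_im_i^2\le r^2.
\end{equation}

\begin{lemma}\label{lem:counting}
For all $x\in[0,1]^{\cE}$, $i\in[n]$ and $u\in\R^{\cE}$,
\[
|\cN|\le Cn^2s^2,\qquad\sum_{j\ne i}\big(D_{ij}\cN-Q'(m_i)\big)^2\le Cnr^2,\qquad\sum_e(D_e\cN)^2\le Cn^2r^2,\qquad|D_u^2R|\le Cr|u|^2.
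\]
These bounds persist if $Q$ is replaced, here and in \eqref{eq:split}, by any function $\hat Q$ with $|\hat Q(y)|\le Cy^2$ and $|\hat Q'(y)|\le C|y|$.
\end{lemma}

\begin{proof}
The term $n\sum_kQ(m_k)$ has $D_{ij}$-derivative $Q'(m_i)+Q'(m_j)$, so \eqref{eq:norms} controls its contribution to each bound. The third bound follows by summing the second over $i$. It remains to treat $n^2t(F,M)$ when $F$ is not a star.

If $F$ is a matching, then $|t(F,M)|\le\bar m^2\le s^2$. Otherwise, fix the images of all vertices outside a path with two edges. By Cauchy--Schwarz, the remaining average is at most the Hilbert--Schmidt norm of $(M/n)Z(M/n)$ for a diagonal contraction $Z$. This norm is at most $s^2$, which proves the first bound.

For the derivatives we use the following observation. Suppose that one edge of $F$ carries the matrix $M$, and let $W$ be the product of the factors on the other edges. Once the images of all other vertices are fixed, $W$ factors over the two endpoints of this edge. So the average over these endpoints is at most $r$ times the root mean square of $W$. By Jensen's inequality, this remains true after averaging over further vertices.

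Let $u$ be supported on the edges at $i$, and set $u_{ii}=0$. Each term of $D_un^2t(F,M)$ is $n$ times an average in which some vertex $w$ is pinned to $i$ and some edge $ww'$ carries $u_{i\psi(w')}$. As $F$ is not a star, it has an edge avoiding $w$. The observation bounds the term by $nr|u|/\sqrt n$, and the second bound follows by duality.

For general $u$, each term of $D_u^2t(F,M)$ has two edges carrying $u$. If they are disjoint and $F\ne2K_2$, apply the observation to any third edge. If they meet at $w$, fix $\psi(w)=i$ and apply it to an edge avoiding $w$. This gives $rn^{-1}\sum_ju_{ij}^2$, which we average over $i$. In both cases the term is at most $2r|u|^2/n^2$.
\end{proof}

For $e\ne e'$, let $w_{ee'}=1/n$ if the two edges share a vertex and $w_{ee'}=1/n^2$ otherwise. Note that $\sum_{e'}w_{ee'}\le3$. Call a function $g$ on $[0,1]^{\cE}$ \emph{regular} if
\[
|g|\le Cn^2,\quad|D_eg|\le C,\quad|D_e^2g|\le C/n,\quad|D_eD_{e'}g|\le Cw_{ee'},\quad|D_e^2D_{e'}g|\le Cw_{ee'}/n.
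\]
Counting the vertices of $F$ whose images are prescribed shows that $n^2t(F,M)$ is regular. So is $n\sum_i\hat Q(m_i)$ for smooth $\hat Q$. By the chain rule, $n^2\Phi(g_1/n^2,g_2/n^2)$ is regular if $g_1,g_2$ are regular and $\Phi$ is smooth. Integrating along one or two coordinates shows that, for regular $g$ and $x\in\Omega$,
\begin{equation}\label{eq:discrete}
\partial_eg=D_eg+O(1/n),\qquad|\partial_e\partial_{e'}g|\le Cw_{ee'},\qquad\sum_{e\ne e'}u_eu_{e'}\,\partial_e\partial_{e'}g=D_u^2g+O(|u|^2/n).
\end{equation}

\section{Concentration via a one-sided Hessian bound}\label{sec:criterion}

Let $\nu\propto e^U$ and $\omega$ be probability measures on a discrete cube. For a set $A$ of coordinates, put
\[
\KL_A=\E_{x\sim\omega}\,\KL\big(\omega(\cdot\mid x_{A^c})\,\big\|\,\nu(\cdot\mid x_{A^c})\big).
\]
We say that $\nu$ satisfies \emph{approximate tensorization} $\mathrm{AT}(C)$ if $\KL(\omega\|\nu)\le C\sum_e\KL_{\{e\}}$ for all $\omega$. We use the following known results.

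\begin{theorem}\label{thm:known}
Suppose that $|\partial_eU|\le\Lambda$ for all $e$.
\begin{enumerate}[label=(\roman*),nosep]
\item \textup{(\cite{Mar}, \cite[Theorem 4.2]{GSS})} If $\sum_{e'\ne e}\|\partial_e\partial_{e'}U\|_\infty\le1$ for all $e$, then $\nu$ satisfies $\mathrm{AT}(C)$ with $C=C(\Lambda)$.
\item \textup{(\cite{GSS})} Under $\mathrm{AT}(C_0)$, every $f$ satisfies $\|f-\E f\|_q\le C\sqrt q\,\||\nabla f|\|_q$ for $q\ge2$, with $C=C(C_0,\Lambda)$.
\item \textup{(\cite[Proposition 5.4]{AKPS})} Under $\mathrm{AT}(C_0)$, every convex function on the solid cube which is $1$-Lipschitz for the Euclidean norm satisfies $\|f-\E f\|_q\le C\sqrt q$ for $q\ge2$, with $C=C(C_0)$.
\end{enumerate}
\end{theorem}

The next criterion allows large negative interactions. Its proof starts with the Bochner method of \cite{BCDP}, through a two-spin estimate like that of Wang \cite{Wang}. It then passes to entropy by means of entropic independence \cite{AJKPV} and the random blocks of \cite{CLV}.

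\begin{proposition}\label{prop:AT}
Let $\Lambda\ge1$ and $\gamma\in(0,1)$. Let $\nu\propto e^U$ on $\Omega$, and put $\sigma_e=\phi'(\partial_eU)^{1/2}$. Assume that, at every $x\in\Omega$,
\begin{enumerate}[label=(A\arabic*),nosep]
\item\label{A1} $|\partial_eU|\le\Lambda$ and $|\partial_e\partial_{e'}U|\le\Lambda w_{ee'}$;
\item\label{A2} $\sum_{e\ne e'}\sigma_e\sigma_{e'}u_eu_{e'}\,\partial_e\partial_{e'}U\le\gamma|u|^2$ for all $u\in\R^{\cE}$.
\end{enumerate}
Then $\nu$ satisfies $\mathrm{AT}(C)$ for $n\ge n_0$, where $C$ and $n_0$ depend only on $\Lambda$ and $\gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1: variance.} Pin any set of coordinates, and add to $U$ a linear function $\langle y,x\rangle$ with $\|y\|_\infty\le y_0=\frac12\log(1/\gamma)$. Since $|(\log\phi')'|\le1$, the new measure satisfies \ref{A1} with $\Lambda+y_0$ and \ref{A2} with $\sqrt\gamma$. We work with this measure during this step.

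Put $p_e=\phi(\partial_eU)$ and $\Pi_ef=(x_e-p_e)\partial_ef$. Each $\Pi_e$ is an orthogonal projection, so $\cL=\sum_e\Pi_e$ satisfies
\[
\E[f\cL f]=\sum_e\E(\Pi_ef)^2=\sum_e\E[\sigma_e^2(\partial_ef)^2].
\]
Condition on all coordinates except $e$ and $e'$. Then $\vartheta=\partial_e\partial_{e'}U$ is a constant, and we may write $\partial_ef=\alpha+\delta x_{e'}$ and $\partial_{e'}f=\alpha'+\delta x_e$. Let $W=(x_e-p_e)(x_{e'}-p_{e'})$, and let $\varsigma\ge c$ be the value of $\sigma_e^2\sigma_{e'}^2$ at $x_e=x_{e'}=0$. We have
\[
\E W=-\E[\sigma_e^2]\,\partial_ep_{e'}=-\vartheta\varsigma+O(\vartheta^2).
\]
Comparison with the independent case $\vartheta=0$ shows that $\E[Wx_e]$ and $\E[Wx_{e'}]$ are $O(|\vartheta|)$, and that $\E[Wx_ex_{e'}]=\varsigma+O(|\vartheta|)$. Since $\vartheta=O(1/n)$, it follows that
\begin{align*}
\E\big[\Pi_ef\,\Pi_{e'}f+\vartheta\sigma_e^2\sigma_{e'}^2\,\partial_ef\,\partial_{e'}f\big]
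&=\varsigma\delta^2+O\big(\vartheta^2|\alpha\alpha'|+|\vartheta\delta|(|\alpha|+|\alpha'|+|\delta|)\big)\\
&\ge-C\vartheta^2(\alpha^2+\alpha'^2)\ \ge\ -C\vartheta^2\,\E\big[(\partial_ef)^2+(\partial_{e'}f)^2\big].
\end{align*}
Remove the conditioning and sum over pairs. Using $\sum_{e'}w_{ee'}^2\le3/n$, and \ref{A2} with $u_e=\sigma_e\partial_ef$, we get
\[
\E(\cL f)^2\ge(1-\sqrt\gamma-C/n)\,\E[f\cL f].
\]
The nonzero eigenvalues of $\cL$ are thus bounded below, and its kernel consists of the constants. In particular $\Var\langle u,x\rangle\le C|u|^2$ for all $u$.

\emph{Step 2: large blocks.} Let $\nu'$ be any pinning of $\nu$. Step 1 and Taylor's formula give
\[
\log\E_{\nu'}e^{\langle y,x-\E_{\nu'}x\rangle}\le C|y|^2\qquad\text{for }\|y\|_\infty\le y_0.
\]
Given a measure $\omega'$ with the same pinning, take $y$ to be a small constant multiple of $d=\E_{\omega'}x-\E_{\nu'}x$. The variational formula for entropy yields $|d|^2\le C\,\KL(\omega'\|\nu')$. The free marginals of $\nu'$ are bounded away from $0$ and $1$, so the one-coordinate marginals satisfy $\sum_e\KL(\omega'_e\|\nu'_e)\le C_1\KL(\omega'\|\nu')$. By the chain rule, this says that
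\[
\sum_{e\in A}\big(\KL_A-\KL_{A\setminus e}\big)\le C_1\KL_A\qquad\text{for all }A\subseteq\cE.
\]
Let $\overline{\KL}_k$ be the average of $\KL_A$ over $|A|=k$. Then $\overline{\KL}_{k-1}\ge(1-C_1/k)\overline{\KL}_k$. Iterating from $N$ down to $k=\lfloor N/(8\Lambda)\rfloor$ gives $\overline{\KL}_k\ge c\,\KL(\omega\|\nu)$.

\emph{Step 3: single edges.} A uniformly random set $A$ of this size has maximum degree at most $n/(4\Lambda)$ with probability $1-o(1)$. For such $A$, Theorem \ref{thm:known}(i) applies to every conditional law on $A$, so $\KL_A\le C\sum_e\KL_{\{e\}}$. For all other $A$ we use $\KL_A\le\KL(\omega\|\nu)$. Altogether,
\[
(c-o(1))\,\KL(\omega\|\nu)\le C\sum_e\KL_{\{e\}}.\qedhere
\]
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

\begin{theorem}\label{thm:main}
Fix $\bm\beta^*\in\R^{1+K}$. Let $P$ be a nonempty set of local maximizers of $L$ at $\bm\beta^*$, with each $p^*\in P$ vertex-stable on an interval $J_{p^*}$. For every small enough $\eta>0$ there are $n_0$ and a neighborhood of $\bm\beta^*$ such that the following holds for $n\ge n_0$ and $\bm\beta$ in this neighborhood.

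Let $\mu$ be the ERGM with parameter $\bm\beta$ conditioned on $\bigcup_{p^*\in P}B_\eta(p^*,J_{p^*})$. Let $\Theta$ have density proportional to $e^{n^2L+nL_1}$ on $\bigcup_{p^*\in P}[p^*-\eta,p^*+\eta]$, with $L$ and $L_1$ computed at $\bm\beta$. Then \eqref{eq:main} holds for all $v$ and all $q\ge2$, with constants independent of $n,\bm\beta,v,q$. It also holds with $\Theta$ replaced by $\rho(X)$, where $X\sim\mu$.

If $\bm\beta^*$ is ferromagnetic and $P=M_{\bm\beta^*}$, the same conclusions hold for the unconditioned measure.
\end{theorem}

\subsection{Overview of the proof}

The proof rests on two facts about nondegenerate wells. A \emph{centered model} consists of a density $p$ and a function $\cN$ as in \eqref{eq:expand}, with arbitrary real coefficients $c_F$. We call it \emph{$\zeta$-stable on $J$} if
\[
[p-\zeta,p+\zeta]\subseteq J,\qquad|c_F|\le1/\zeta,\qquad4(a+b)\sigma^2\le1-\zeta,\qquad Q(u-p)\le(1-\zeta)\KL(u\|p)\ \text{ for }u\in J.
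\]
The last condition implies $2a\sigma^2\le1-\zeta$.

\begin{proposition}[Surrogate measure]\label{prop:surrogate}
For each $\zeta>0$ there is $\eta_0>0$ with the following property. Let $(p,\cN)$ be $\zeta$-stable on $J$, and let $0<\eta'\le\eta_0$. Let $B$ be invariant under vertex permutations, with
\[
B_{\eta'}(p,J)\subseteq B\subseteq B_{\eta_0}(p,J),
\]
and let $\mu\propto\mathbf 1_Be^{\cN}\pi_p$. Then there is a measure $\nu$ satisfying \ref{A1} and $\mathrm{AT}(C)$ such that
\begin{equation}\label{eq:compare}
\|g\|_{L^q(\mu)}\le2\|g\|_{L^{Cq}(\nu)},\qquad\|g\mathbf 1_B\|_{L^q(\nu)}\le2\|g\|_{L^{Cq}(\mu)}
\end{equation}
for all $g$ and $q\ge1$. Moreover, for $\lambda\ge Cn^{-1/2}$,
\begin{equation}\label{eq:local}
\nu[r>\lambda]\le e^{-cn^2\lambda^2},\qquad\nu[|m_i|>\lambda]\le e^{-cn\lambda^2}.
\end{equation}
All constants depend only on $\cF$, $\zeta$ and $\eta'$.
\end{proposition}

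Since $\|f-\E_\mu f\|_{L^q(\mu)}\le2\|f-\E_\nu f\|_{L^q(\mu)}$, Theorem \ref{thm:known} and \eqref{eq:compare} give
\begin{equation}\label{eq:subgaussian}
\|f-\E_\mu f\|_{L^q(\mu)}\le C\sqrt q\qquad\text{if $|\nabla f|\le1$ everywhere, or if $f$ is convex and $1$-Lipschitz.}
\end{equation}

\begin{proposition}[Weight of a well]\label{prop:weight}
In the setting of Proposition \ref{prop:surrogate}, and with the same uniformity,
\[
\log\E_{\pi_p}[e^{\cN}\mathbf 1_B]=\E_{\pi_p}\cN+n\Upsilon+O(1).
\]
\end{proposition}

Suppose that the centered model comes from an ERGM with $L'(p)=0$. Then $H-\cN-\log\pi_p$ is constant, so it equals its mean $\E_{\pi_p}[H-\cN]-(n^2-n)I(p)$. Proposition \ref{prop:weight} becomes
\begin{equation}\label{eq:weight}
\log\sum_{x\in B}e^{H(x)}=n^2L(p)+nL_1(p)+O(1).
\end{equation}
We deduce the theorem from these two propositions, and then prove them.

\subsection{Revealing the edge density}\label{sec:reveal}

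\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X\sim\mu$, let $Z$ be an independent centered Gaussian with variance $1/(2n^2)$, and set
\[
T=\rho(X)+Z,\qquad\tilde T=(1-1/n)\Theta+Z .
\]

\emph{Step 1: the conditional models are stable.} Fix $p^*\in P$ and write $J=J_{p^*}$ and $B=B_\eta(p^*,J)$. Given $X\in B$ and $T=t$, the law of $X$ is
\[
\mu_t\propto\mathbf 1_Be^{H^t},\qquad H^t=H-n^2(\rho-t)^2.
\]
Up to a constant, $H^t$ is an ERGM Hamiltonian with an extra edge term and an extra $2K_2$ term. This lowers $b$ by $1$, leaves $Q$ and $c_\triangle$ unchanged, and replaces $L$ and $L_1$ by
\[
L^t(u)=L(u)-(u-t)^2,\qquad L_1^t(u)=L_1(u)+2u(u-t).
\]
Choose a compact neighborhood $\mathcal U$ of $p^*$, an interval on which $p^*$ is the only maximizer of $L$ at $\bm\beta^*$. If $\mathcal U$ is short and $\bm\beta$ is near $\bm\beta^*$, then $L''\le\frac12$ on $\mathcal U$ and the points of $\mathcal U$ are uniformly vertex-stable on $J$. Thus $(L^t)''\le-\frac32$ on $\mathcal U$. By \eqref{eq:split}, there is $\zeta>0$ such that the centered model of $H^t$ at any point of $\mathcal U$ is $\zeta$-stable on $J$.

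Take $\eta\le\eta_0/4$ with $[p^*-3\eta,p^*+3\eta]\subseteq\mathcal U$, and take $\bm\beta$ so near $\bm\beta^*$ that $|L'(p^*)|\le\eta/4$. For $|t-p^*|\le2\eta$, the function $L^t$ then has a unique stationary point $p_t\in\mathcal U$, and
\[
|p_t-p^*|\le\tfrac43|t-p^*|+\tfrac16\eta.
\]
Hence $B\subseteq B_{4\eta}(p_t,J)$. If $|t-p^*|\le\eta/4$, then also $B_{\eta/2}(p_t,J)\subseteq B$, so both propositions apply to $\mu_t$.

\emph{Step 2: the law of $T$.} On the event $X\in B$, the density of $T$ is proportional to $z(t)=\sum_{x\in B}e^{H^t(x)}$. On the event $|\Theta-p^*|\le\eta$, the density of $\tilde T$ is proportional to
\[
\tilde z(t)=n\int_{p^*-\eta}^{p^*+\eta}\exp\big(n^2L^t(u)+nL_1^t(u)-u^2\big)\,du .
\]
Neither proportionality constant depends on $p^*$. For $|t-p^*|\le\eta/4$, formula \eqref{eq:weight} and the uniform concavity of $L^t$ give
\begin{equation}\label{eq:densities}
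z(t)\asymp\exp\big(n^2L^t(p_t)+nL^t_1(p_t)\big)\asymp\tilde z(t).
\end{equation}
For $\eta/4\le|t-p^*|\le2\eta$, both functions are at most $\exp(n^2L^t(p_t)+O(n))$. For $z$ this follows by applying \eqref{eq:weight} to $B_{4\eta}(p_t,J)$. In this range $L^t(p_t)\le L(p^*)-c$, first at $\bm\beta^*$ by strict maximality and then for nearby $\bm\beta$. On the other hand, $L^t(p_t)\ge L(p^*)-(t-p^*)^2$ for $t$ near $p^*$. So this range has probability at most $e^{-cn^2}$. The same is true of the range $|t-p^*|>2\eta$, which requires $|Z|>\eta/2$.

Let $\cG$ be the event that, for some $p^*\in P$, the graph $X$ is in the well of $p^*$ and $|T-p^*|\le\eta/4$. Define $\tilde\cG$ in the same way from $\Theta$ and $\tilde T$. Both events have probability at least $1-e^{-cn^2}$. By \eqref{eq:densities}, the laws of $T$ given $\cG$ and of $\tilde T$ given $\tilde\cG$ have comparable densities.

These conclusions also hold for the unconditioned measure in the last part of the theorem. Indeed, we may take $J_{p^*}=[0,1]$ by Lemma \ref{lem:ferro}. Theorem \ref{thm:CD} extends to nearby $\bm\beta$ with the same balls, because $H$ changes by at most $n^2\|\bm\beta-\bm\beta^*\|_1$.

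For a random variable $Y$ with an independent copy $Y'$, write $d_q(Y)=\|Y-Y'\|_q\asymp\|Y-\E Y\|_q$. Let $2\le q\le n^2$. By Cauchy--Schwarz and the inequality $e^{-cn^2/q}\le C\sqrt q/n$,
\begin{equation}\label{eq:condition}
\tfrac12d_q(Y\mid\cG)\le d_q(Y)\le d_q(Y\mid\cG)+C\|Y\|_{2q}\sqrt q/n,
\end{equation}
and likewise for $\tilde\cG$. Since $\|Z\|_{2q}\le C\sqrt q/n$, we conclude that
\begin{equation}\label{eq:onedim}
d_q(\rho(X))+\frac{\sqrt q}n\ \asymp\ d_q(T\mid\cG)+\frac{\sqrt q}n\ \asymp\ d_q(\Theta)+\frac{\sqrt q}n.
\end{equation}
The additive terms will be absorbed using $\|v\|_1\sqrt q/n\le\|v\|_{(q)}$, which follows from Cauchy--Schwarz.

\emph{Step 3: upper bound.} Let $f$ be $v$-Lipschitz, shifted so that $|f|\le\|v\|_1$. For $q>n^2$ we have $\|v\|_{(q)}=\|v\|_1$ and there is nothing to prove, so let $q\le n^2$. Put $g(t)=\E_{\mu_t}f$.

Freeze the $\lfloor q\rfloor$ coordinates with the largest $v_e$. This changes $f$ by at most $\sum_{j\le q}v_j^*$, and leaves a function whose squared gradient is at most $\sum_{j>q}(v_j^*)^2$. Hence \eqref{eq:subgaussian} gives
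\[
\|f-g(t)\|_{L^q(\mu_t)}\le C\|v\|_{(q)}.
\]
Let $\bar f$ be the average of $f$ over vertex permutations, so that $|\partial_e\bar f|\le\|v\|_1/N$. Both $\mu_t$ and $S$ are invariant. Using \eqref{eq:subgaussian} with $q=2$,
\[
|g'(t)|=4|\Cov_{\mu_t}(f,S)|=4|\Cov_{\mu_t}(\bar f,S)|\le C\frac{\|v\|_1}{\sqrt N}\sqrt N=C\|v\|_1.
\]
The intervals $|t-p^*|\le\eta/4$ are a positive distance apart and $|g|\le\|v\|_1$. So $g$ is $C\|v\|_1$-Lipschitz on their union, and
\[
d_q(f(X)\mid\cG)\le C\|v\|_{(q)}+C\|v\|_1\,d_q(T\mid\cG).
\]
The upper bound now follows from \eqref{eq:condition} and \eqref{eq:onedim}.

\emph{Step 4: lower bound.} For $f=\sum_ev_ex_e$ we have $\bar f=\|v\|_1S/N$. The triangle inequality gives
\[
d_q(f(X))\ge d_q(\bar f(X))\ge\|v\|_1\,d_q(\rho(X)).
\]
Next let $X'$ be an independent copy of $X$, and let $\epsilon_e$ be independent uniform signs. The probability $\P[X_e\ne X'_e]$ does not depend on $e$ and is bounded below. By symmetry of the signs and Jensen's inequality,
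\[
\Big\|\sum_e\epsilon_ev_e(X_e-X_e')\Big\|_q=\Big\|\sum_e\epsilon_ev_e|X_e-X_e'|\Big\|_q\ge c\Big\|\sum_e\epsilon_ev_e\Big\|_q\ge c\|v\|_{(q)}.
\]
So $f=\sum_e\epsilon_ev_ex_e$ has $d_q(f(X))\ge c\|v\|_{(q)}$ for some choice of signs. For $q>n^2$ this suffices. For $q\le n^2$ we combine the two lower bounds with \eqref{eq:onedim}.
\end{proof}

\subsection{Construction and properties of the surrogate}

\begin{proof}[Proof of Proposition \ref{prop:surrogate}]
Fix a smooth $\chi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For small $\eps\in(0,\zeta)$ let $\chi(y)=\chi_0(\eps\log y)$. This function equals $1$ on $[0,\ell]$, where $\ell=e^{-1/\eps}$, and vanishes on $[1,\infty)$. It varies slowly, in the sense that
\[
|y\chi'(y)|+|y^2\chi''(y)|\le C\eps.
\]
Put $\delta_1=\eps\ell$ and $\delta_2=\eps\delta_1$, and define
\[
\hat Q(y)=\chi(|y|/\eps)\,Q(y),\qquad\cN_0=n\sum_i\hat Q(m_i)+bn^2\bar m^2+R,\qquad\Xi=\chi(s/\delta_2),\qquad\hat\cN=\Xi\,\cN_0 .
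\]
The surrogate is $\nu\propto e^{\hat\cN}\pi_p$. Call a vertex $i$ \emph{atypical} if $|m_i|>\delta_1$. At all other vertices $\hat Q(m_i)=Q(m_i)$.

\emph{Step 1: tensorization.} The cutoff $\Xi$ is a smooth function of $s^4=t(C_4,M)$. So $\hat\cN$ is regular, with constants depending on $\eps$, and \ref{A1} holds. We check \ref{A2}. In this step $C$ and $O(\eps)$ have constants independent of $\eps$, and $n$ is large in terms of $\eps$. If $s\ge\delta_2$, all derivatives of $\hat\cN$ vanish and \eqref{eq:discrete} suffices. So let $s<\delta_2$. By \eqref{eq:norms} there are then at most $\eps^2n$ atypical vertices.

The slow variation of $\chi$ gives
\[
|\hat Q'(y)|\le C\min\{|y|,\eps\},\qquad\hat Q''(y)=2a\,\chi(|y|/\eps)+O(\eps).
\]
Since $s^4=\operatorname{tr}(M/n)^4$, H\"older's inequality for Schatten norms gives $|D_us^4|\le Cs^3|u|/n$ and $|D_u^2s^4|\le Cs^2|u|^2/n^2$. Also $D_{ij}s^4=\frac8n((M/n)^3)_{ij}$, and each row of $(M/n)^3$ has norm at most $r^2/\sqrt n$. Therefore
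\[
|D_u\Xi|\le\frac{C\eps|u|}{ns},\qquad|D_u^2\Xi|\le\frac{C\eps|u|^2}{n^2s^2},\qquad\sum_j(D_{ij}\Xi)^2\le\frac{C\eps^2}{n^3s^4}.
\]
Combining these bounds with Lemma \ref{lem:counting} and \eqref{eq:discrete}, we obtain
\begin{equation}\label{eq:slow}
D_u^2\hat\cN=\Xi\,D_u^2\cN_0+O(\eps|u|^2),\qquad\sum_j(\sigma_{ij}-\sigma)^2\le\sum_j(\partial_{ij}\hat\cN)^2\le C\eps^2n\quad\text{for every }i.
\end{equation}

Let $|u|=1$ and $\tilde u_e=\sigma_eu_e$. Define three vectors in $\R^n$ by
\[
y_i=n^{-1/2}\sum_ju_{ij},\qquad z_i=n^{-1/2}\sum_j\tilde u_{ij},\qquad\hat y_i=\chi(|m_i|/\eps)^{1/2}\,y_i,
\]
and write $\langle y\rangle=n^{-1/2}\sum_iy_i$. The Gram matrix of the $n$ stars of $K_n$ is $(n-2)\mathrm{Id}+\mathbf 1\mathbf 1^{\mathsf T}$, with eigenvalues $n-2$ and $2n-2$. Hence
\[
|y|^2-\tfrac12\langle y\rangle^2\le1,\qquad|y|^2\le2 .
\]
By \eqref{eq:slow} and Cauchy--Schwarz, $|z-\sigma y|\le C\eps$. The bound on the number of atypical vertices gives $|\langle\hat y\rangle-\langle y\rangle|\le C\eps$. Using Lemma \ref{lem:counting} for $R$, we find
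\begin{align*}
D_{\tilde u}^2\cN_0&=\sum_i\hat Q''(m_i)z_i^2+2b\langle z\rangle^2+O(\eps)\\
&=2a\sigma^2\big(|\hat y|^2-\langle\hat y\rangle^2\big)+4(a+b)\sigma^2\big(\tfrac12\langle\hat y\rangle^2\big)+O(\eps).
\end{align*}
The two quantities in large parentheses are nonnegative, and their sum is at most $1+C\eps$. Both of their coefficients are at most $1-\zeta$. By \eqref{eq:slow} and \eqref{eq:discrete}, condition \ref{A2} holds with $\gamma=1-\zeta/2$ once $\eps$ is small. We now fix such an $\eps$ and allow constants to depend on it. Proposition \ref{prop:AT} gives $\mathrm{AT}(C)$.

\emph{Step 2: localization.} By Theorem \ref{thm:known}(ii), every linear function $\langle u,x\rangle$ is sub-Gaussian under $\nu$ at scale $C|u|$. We need to locate the mean of $\nu$.

We have $|\nabla\hat\cN|^2\le Cn^2r^2+C$ everywhere. This follows from Lemma \ref{lem:counting} when $s<\ell\delta_2$, and from regularity otherwise, since $r$ is then bounded below. Apply $\mathrm{AT}(C)$ with $\omega=\pi_p$, and use the standard estimate $\E_{\pi_p}r^2\le C/n$. This gives
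\[
\KL(\pi_p\|\nu)\le C\,\E_{\pi_p}|\nabla\hat\cN|^2\le Cn.
\]
Testing the variational formula for entropy with $\pm S/\sqrt n$ yields $|\E_\nu S-pN|\le Cn^{3/2}$. By symmetry, $\E_\nu x_e=p+O(n^{-1/2})$ for every $e$.

The bound on $m_i$ in \eqref{eq:local} follows at once. For a unit vector $y$, the variable $y^{\mathsf T}(M/n)y$ has mean $O(n^{-1/2})$ and is sub-Gaussian at scale $C/n$. A union bound over a $\frac14$-net of the sphere, of size at most $9^n$, gives the bound on $r$.

\emph{Step 3: atypical vertices.} Put
\[
s_0=(4\eta_0)^{1/4},\qquad\alpha=s_0^2/\delta_1^2,\qquad s_1=s_0+\sqrt{2\alpha}.
\]
All three tend to $0$ with $\eta_0$, and we require $s_1<\ell\delta_2$. For $x\in B$ we have $s\le s_0$. So $\Xi=1$, the set $A(x)$ of atypical vertices has size at most $\alpha n$, and
\[
\Delta:=\cN-\hat\cN=n\sum_{i\in A(x)}(Q-\hat Q)(m_i).
\]
Since $|Q(u-p)|\le C\,\KL(u\|p)$, stability provides $\tau>0$ such that $\theta Q(u-p)\le(1-\zeta/2)\KL(u\|p)$ for all $u\in J$ and $\theta\in[-\tau,1+\tau]$. Fix $\theta$ in this range. At each point, $Q_\theta=\hat Q+\theta(Q-\hat Q)$ is a convex combination of $Q$ and $\theta Q$, so it satisfies the same bound.

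Fix a set $A$ of $k$ vertices, where $1\le k\le\alpha n$. We estimate
\[
\E_\nu\big[e^{\theta\Delta};\ x\in B,\ A(x)=A\big].
\]
Condition on all edges except those between $A$ and $A^c$. We may assume that some completion lies in $B$. Changing the free edges moves $M/n$ by at most $\sqrt{2\alpha}$ in Hilbert--Schmidt norm. So $s\le s_1$ and $\Xi=1$ for all values of the free edges in $[0,1]$. By the second bound of Lemma \ref{lem:counting}, the function $\hat\cN-n\sum_{i\in A}\hat Q(m_i)$ oscillates by at most $Cs_1nk$ over these values.

Under the conditioned measure $\pi_p$, the variables $m_i$ with $i\in A$ are independent. The conditional expectation is therefore at most
\begin{equation}\label{eq:cavity}
e^{Cs_1nk}\prod_{i\in A}\frac{\E_{\pi_p}\big[e^{nQ_\theta(m_i)};\ |m_i|>\delta_1,\ p+m_i\in J\big]}{\E_{\pi_p}\big[e^{n\hat Q(m_i)}\big]},
\end{equation}
where the expectations are over the free edges.

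Here $\deg_i$ is a $\mathrm{Bin}(n-k,p)$ variable plus a fixed integer in $[0,k]$. A $\mathrm{Bin}(k,p)$ variable takes each such value with probability at least $\zeta^k$. Thus
\[
\P[\deg_i=d]\le\zeta^{-k}\,\P[\mathrm{Bin}(n,p)=d]\le\zeta^{-k}e^{-n\KL(d/n\|p)}.
\]
Each numerator in \eqref{eq:cavity} is hence at most $n\exp(C\alpha n-\zeta\delta_1^2n)$. By Jensen's inequality, each denominator is at least $\exp(-C\alpha^2n-C)$. For small $\eta_0$, the expression \eqref{eq:cavity} is at most $\exp(-\zeta\delta_1^2nk/2)$.

Summing over all nonempty $A$ gives $O(e^{-cn})$. By \eqref{eq:local}, the event that $x\in B$ and $A(x)=\emptyset$ has $\nu$-probability $1-O(e^{-cn})$, and $\Delta=0$ on it. So
\[
\E_\nu[e^{\theta\Delta}\mathbf 1_B]=1+O(e^{-cn})\qquad\text{for all }\theta\in[-\tau,1+\tau].
\]
The density $W=d\mu/d\nu$ is proportional to $e^\Delta\mathbf 1_B$. It follows that $\E_\nu W^{1+\tau}\le2$ and $\E_\mu W^{-1-\tau}=\E_\nu[W^{-\tau};B]\le2$. H\"older's inequality now gives \eqref{eq:compare} with $C=1+1/\tau$.
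\end{proof}

\subsection{The weight of a well}

We remain in the setting of Proposition \ref{prop:surrogate}. Put $\xi_e=x_e-p$. For a fixed graph $F\subseteq K_n$, put
\[
\xi_F=\prod_{e\in F}\xi_e,\qquad\kappa_F=\E_\mu\xi_F .
\]
By symmetry $\kappa_F$ depends only on the isomorphism type of $F$. Let $|F|$ be the number of edges of $F$ and $\mathsf v(F)$ its number of non-isolated vertices.

\begin{lemma}\label{lem:correlations}
We have $\kappa_{K_2}=O(1/n)$ and
\[
\kappa_{K_{1,2}}=\frac{2a\sigma^4}{(1-2a\sigma^2)n}+O(n^{-2}),\qquad\kappa_{K_3}=\frac{6c_\triangle\sigma^6}n+O(n^{-2}),\qquad\kappa_F=O(n^{-2})\ \text{ if }\mathsf v(F)\ge4.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:compare} and \eqref{eq:local}, with $\mu$-probability $1-O(e^{-cn})$ no change of boundedly many edges leads out of $B$. We may therefore ignore the constraint $B$ when computing conditional laws of boundedly many edges.

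Let $Y_e=\partial_e\cN$. Lemma \ref{lem:counting} and symmetry give $\E_\mu Y_e^2\le C\E_\mu r^2+C/n^2\le C/n$. Also $|\nabla Y_e|^2\le C/n$ by \eqref{eq:discrete}. So \eqref{eq:subgaussian} gives $\|Y_e\|_q=O(n^{-1/2})$ for each fixed $q$.

\emph{Step 1: a first bound.} Given the edges outside $F$, the edges of $F$ have density proportional to $\exp(\sum_{\emptyset\ne A\subseteq F}y_A\xi_A)$ with respect to $\pi_p$. Here $y_A$ is an average of the iterated difference $\partial_A\cN$. Thus $y_A=O(n^{2-\mathsf v(A)})$ and $y_{\{e\}}=Y_e+O(1/n)$.

Expand the density as $\prod_A\big(1+(e^{y_A\xi_A}-1)\big)$. A term is orthogonal to $\xi_F$ unless the sets $A$ occurring in it cover $F$. A singleton contributes a factor $O(n^{-1/2})$ in every $L^q$. A set on three vertices has at most three edges and contributes $O(1/n)$. Any larger set contributes $O(n^{-2})$. Hence
\begin{equation}\label{eq:apriori}
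\kappa_F=O(1/n)\ \text{ if }|F|\ge2,\qquad\kappa_F=O(n^{-2})\ \text{ if }|F|\ge5.
\end{equation}

\emph{Step 2: the conditional mean of one edge.} Using $\xi_e^2=\sigma^2+(1-2p)\xi_e$, we can write $\cN$ on $\Omega$ as
\[
\cN=\mathrm{const}+\sum_G\big(c_G+O(1/n)\big)\,n^{2-\mathsf v(G)}\sum_{\psi\text{ injective}}\xi_{\psi(G)}.
\]
The first sum is finite, and $c_G=0$ for $G\notin\cF$.

Fix $e=ij$. A \emph{rooted graph} $\Gamma$ has nonadjacent roots $i,j$ and at least one further vertex, with no further vertex isolated. Let $t_e(\Gamma)$ be the average of $\xi_{\psi(\Gamma)}$ over injective placements $\psi$ of the further vertices in $[n]\setminus e$. Then $Y_e$ is a constant of size $O(1/n)$ plus a bounded linear combination of the $t_e(\Gamma)$.

A product $t_e(\Gamma)t_e(\Gamma')$ equals the average for the two graphs glued at their roots, plus a combination of $1$ and other such averages with coefficients $O(1/n)$. Taylor's formula therefore gives
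\begin{equation}\label{eq:onestep}
\phi\big(\phi^{-1}(p)+Y_e\big)-p=z_0+\sum_\Gamma z_\Gamma\,t_e(\Gamma)+O(Y_e^4).
\end{equation}
The sum is finite, and the coefficients are deterministic, with $z_0=O(1/n)$ and $z_\Gamma=O(1)$.

A glued graph has at least two edges and two further vertices. So, up to $O(1/n)$, the following coefficients come from the linear term $\sigma^2Y_e$ alone:
\[
z_\Gamma=\begin{cases}2a\sigma^2&\text{for a single edge at $i$, or a single edge at $j$},\\4b\sigma^2&\text{for a single edge avoiding both roots},\\6c_\triangle\sigma^2&\text{for a path of length two from $i$ to $j$}.\end{cases}
\]
Taking expectations in \eqref{eq:onestep} and using \eqref{eq:apriori} gives $\kappa_{K_2}=4(a+b)\sigma^2\kappa_{K_2}+O(1/n)$. Thus $\kappa_{K_2}=O(1/n)$. Consequently every monomial of bounded degree in the $\xi_e$ has the same mean under $\mu$ and $\pi_p$, up to $O(1/n)$.

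\emph{Step 3: a recursion.} Let $|F|\ge2$ and $e\in F$. Multiply \eqref{eq:onestep} by $\xi_{F-e}$ and take expectations. The placements which meet $V(F)\setminus e$ form a fraction $O(1/n)$ of all placements, and for these we may replace $\mu$ by $\pi_p$. We obtain
\[
\kappa_F=\sum_\Gamma z_\Gamma\Big(\kappa_{(F-e)\cup\Gamma}+\E_{\pi_p}[\xi_{F-e}\,t_e(\Gamma)]\Big)+O(n^{-2}),
\]
where the further vertices of $\Gamma$ are new vertices in the union.

The union has more non-isolated vertices than $F$, with two exceptions. If exactly one endpoint of $e$ is a leaf of $F$, the exception is a single edge at the other endpoint. If both endpoints are leaves, the exceptions are the three single-edge graphs. In each exception the union is isomorphic to $F$. The total coefficient $\lambda_F$ of the exceptions is $0$, $2a\sigma^2$ or $4(a+b)\sigma^2$, so $\lambda_F\le1-\zeta$. Therefore
\[
(1-\lambda_F)\kappa_F=\sum_\Gamma z_\Gamma\,\E_{\pi_p}[\xi_{F-e}\,t_e(\Gamma)]+O\Big(n^{-2}+\sum_G|\kappa_G|\Big),
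\]
where the last sum runs over finitely many $G$ with $\mathsf v(G)>\mathsf v(F)$.

The expectation under $\pi_p$ is $\sigma^{2(|F|-1)}$ times the probability that $\psi(\Gamma)=F-e$, so it is $O(n^{2-\mathsf v(F)})$. The claim for $\mathsf v(F)\ge4$ now follows by downward induction on $\mathsf v(F)$, since \eqref{eq:apriori} covers $\mathsf v(F)\ge9$. For the two-star, $\lambda_F=2a\sigma^2$ and the first sum is $2a\sigma^4/n+O(n^{-2})$. For the triangle, $\lambda_F=0$ and the first sum is $6c_\triangle\sigma^6/n+O(n^{-2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weight}]
For $\theta\in[0,1]$, the model $(p,\theta\cN)$ is again $\zeta$-stable on $J$. Write $\E_\theta$ for its expectation conditioned on $B$. The non-injective maps form a fraction $O(1/n)$ of the maps in $t(F,M)$. Each of them has the same mean under $\E_\theta$ and $\E_{\pi_p}$, up to $O(1/n)$. So Lemma \ref{lem:correlations} gives
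\[
\frac{d}{d\theta}\log\E_{\pi_p}[e^{\theta\cN}\mathbf 1_B]=\E_\theta\cN=\E_{\pi_p}\cN+n\Big(\frac{2\theta a^2\sigma^4}{1-2\theta a\sigma^2}+6\theta c_\triangle^2\sigma^6\Big)+O(1).
\]
The expression in parentheses integrates to $\Upsilon$ over $[0,1]$, and $\pi_p(B)\to1$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Applications}\label{sec:applications}

\subsection{Explicit tail bounds}

\begin{corollary}\label{cor:tails}
In Theorem \ref{thm:main}, let $P=\{p^*\}$ and $\bm\beta=\bm\beta^*$. Let $2k$ be the order of the first nonvanishing derivative of $L$ at $p^*$. Assume that one of the following two cases holds, and define $\Psi$ accordingly:
\[
\Psi(y)=\begin{cases}n^2y^{2k}&\text{if }L_1^{(j)}(p^*)=0\text{ for all }1\le j<k,\\ n^{2k/(2k-1)}y^2+n^2y^{2k}&\text{if }k\ge2\text{ and }L_1'(p^*)\ne0.\end{cases}
\]
These cases are exhaustive when $k\le2$. Then for $2\le q\le n^2$,
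\[
\sup_{f\ v\text{-Lipschitz}}\|f-\E_\mu f\|_q\asymp\|v\|_{(q)}+\|v\|_1\Psi^{-1}(q).
\]
Moreover, every $v$-Lipschitz $f$ satisfies, for all $\lambda\ge0$,
\[
\mu\big[|f-\E_\mu f|>\lambda\big]\le2\exp\Big(-c\min\Big\{\frac{\lambda^2}{\|v\|_2^2},\ \Psi\Big(\frac\lambda{\|v\|_1}\Big)\Big\}\Big).
\]
When $k=1$ the minimum equals $\lambda^2/\|v\|_2^2$.
\end{corollary}

\begin{proof}
Put $\Phi=n^2L+nL_1$. We claim that there is $u_n\to p^*$ such that, on the support of $\Theta$,
\begin{equation}\label{eq:profile}
c\Psi(|y|)-C\le\Phi(u_n)-\Phi(u_n+y)\le C\Psi(|y|)+C.
\end{equation}
In the first case take $u_n=p^*$. The term $nL_1$ varies by $O(n|y|^k)=O(\sqrt{\Psi(|y|)})$, which gives \eqref{eq:profile}.

In the second case assume by symmetry that $L_1'>0$, and set $g=-L'/L_1'$. Then $g(p^*)=0$ and $g'(u)\asymp(u-p^*)^{2k-2}$. Let $u_n$ solve $g(u_n)=1/n$, so that $u_n-p^*\asymp n^{-1/(2k-1)}$. Then
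\[
-\frac{\Phi'(u_n+y)}y=n^2L_1'(u_n+y)\,\frac{g(u_n+y)-g(u_n)}y\asymp n^2\big((u_n-p^*)^{2k-2}+y^{2k-2}\big),
\]
and integration gives \eqref{eq:profile}.

Write $y_q=\Psi^{-1}(q)$. For $\theta\ge1$ we have $\theta^2\Psi(y)\le\Psi(\theta y)\le\theta^{2k}\Psi(y)$. So the integral of $e^{\Phi-\Phi(u_n)}$ has order $y_1$, and $\P[|\Theta-u_n|>y]\le Ce^{-c\Psi(y)}$. This gives $d_q(\Theta)\le Cy_q$. For a small constant $c_0$, the variable $\Theta-u_n$ lies in each of $[0,c_0y_q]$ and $[2c_0y_q,3c_0y_q]$ with probability at least $ce^{-Cq}$. Hence $d_q(\Theta)\asymp y_q$, and the moment bound follows from Theorem \ref{thm:main}.

For the tail bound we may assume $\lambda\le\|v\|_1$. Apply Markov's inequality with $q$ a small multiple of the displayed minimum. If this $q$ is less than $2$, the bound is trivial after decreasing $c$.
\end{proof}

The edge--triangle model is critical at $\beta_0=\frac12\log2-\frac34$ and $\beta_1=\frac9{16}$. There $M_{\bm\beta}=\{2/3\}$ and $k=2$. We have $L_1=-L-2\beta_1p^3+\Upsilon$, with $a=3\beta_1p$ and $c_\triangle=\beta_1$. This gives $L_1'(2/3)=-\frac32-\frac3{64}\ne0$, and \eqref{eq:triangle} follows. For the edge count, the resulting standard deviation of order $n^{4/3}$ agrees with \cite{LSSX,MZ}.

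\subsection{Convex observables and arbitrary observables}

\begin{theorem}\label{thm:beyond}
Assume the setting of Theorem \ref{thm:main}.
\begin{enumerate}[label=(\alph*)]
\item Let $f$ range over the convex functions on $[0,1]^{\cE}$ which are $1$-Lipschitz for the Euclidean norm. For $2\le q\le n^2$,
\[
\sup_f\|f-\E_\mu f\|_q\asymp\sqrt q+n\|\Theta-\E\Theta\|_q .
\]
\item Suppose that $\bm\beta=\bm\beta^*$ and that $\mu$ is conditioned on a single ball $B_\eta(p^*)$ with $L''(p^*)<0$. Then for every $f:\Omega\to\R$ and every $q\ge2$,
\[
\|f-\E_\mu f\|_{L^q(\mu)}\le C\sqrt q\,\Big(\big\||\nabla f|\big\|_{L^{Cq}(\mu)}+e^{-cn^2/q}\max_\Omega|\nabla f|\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), repeat Step 3 of Section \ref{sec:reveal}. The oscillation of $f$ is at most $n$. By \eqref{eq:subgaussian}, we have $\|f-g(t)\|_{L^q(\mu_t)}\le C\sqrt q$ and $|g'(t)|=4|\Cov_{\mu_t}(f,S)|\le Cn$. This proves the upper bound. The linear functions of Step 4, with $v_e=N^{-1/2}$, give the lower bound.

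For (b), apply Proposition \ref{prop:surrogate} directly to $\mu$. The first inequality in \eqref{eq:compare} and Theorem \ref{thm:known}(ii) bound the left side by $C\sqrt q\,\||\nabla f|\|_{L^{Cq}(\nu)}$. On $B$ use the second inequality in \eqref{eq:compare}. Off $B$ use $\nu[B^c]\le\nu[r\ge\eta]\le e^{-cn^2}$.
\end{proof}

For example, the centered triangle count $\sum_{i<j<k}\xi_{ij}\xi_{jk}\xi_{ik}$ has $|\nabla f|\le n^2r+n$. Part (b) and \eqref{eq:compare}--\eqref{eq:local} bound its fluctuations by $O(n^{3/2})$. Its Lipschitz vector alone gives only $O(n^2)$.

\subsection{Non-global wells and the necessity of vertex stability}

\begin{theorem}\label{thm:necessary}
Let $\bm\beta\in\R^{1+K}$, let $p^*$ be a local maximizer of $L$, and let $\mu$ be the ERGM conditioned on $B_\eta(p^*)$, with $\eta>0$ small.
\begin{enumerate}[label=(\alph*),nosep]
\item If the upper bound in \eqref{eq:main} holds, with any fixed bounded function in place of $L_1$, then $p^*$ is vertex-stable on $[0,1]$.
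\item Let $K=1$, $G_1=K_{1,10}$ and $\bm\beta=(-5/256,\,1)$. Then $p^*=1/2$ is a nondegenerate local maximizer, and \eqref{eq:old} fails for every small $\eta$ and every choice of constants.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $V(u)=Q(u-p^*)-\KL(u\|p^*)$. Suppose that $\deg_1$ and the number of common neighbors of vertices $1$ and $2$ both have variance $o(n^2)$. We claim that $\E\deg_1/n\to p^*$ and that
\begin{equation}\label{eq:degree}
\mu\big[\deg_1=\lfloor u(n-1)\rfloor\big]\ge\exp\big(n(V(u)-\max V)-o(n)\big)\qquad\text{for each }u\in[0,1].
\end{equation}
Pass to a subsequence along which $\E\deg_1/n\to p$. Degrees are then $pn+o(n)$ in $L^2$. Counting two-stars shows that codegrees are $p^2n+o(n)$ in $L^2$. So the off-diagonal entries of $(X-p)^2$ are $o(n)$ in $L^2$, and $t(C_4,X-p)\to0$ in probability.

The graphs with $t(C_4,x-p)=o(1)$ have edge density $p+o(1)$ and $H=n^2h(p)+o(n^2)$. Their total weight is at most $e^{n^2L(p)+o(n^2)}$. Typical samples of $\pi_{p^*}$ show that the ball has weight at least $e^{n^2L(p^*)-o(n^2)}$. Since $|p-p^*|\le\eta$ and $\eta$ is small, we must have $p=p^*$.

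Thus, with probability $1-o(1)$, we have $r=o(1)$ for all values of the edges at vertex $1$. By Lemma \ref{lem:counting}, the conditional law of these edges then has density proportional to $e^{nQ(m_1)+o(n)}$ with respect to $\pi_{p^*}$. Stirling's formula gives \eqref{eq:degree}.

For (a), note that $\|\Theta-p^*\|_n\to0$. So the upper bound gives $\|f-\E f\|_q\le C\sqrt{qn}+o(n)$ for degrees and codegrees, uniformly in $2\le q\le n$. In particular \eqref{eq:degree} holds. Markov's inequality with $q=c(u-p^*)^2n$ then yields
\[
V(u)-\max V\le-c(u-p^*)^2\qquad\text{for all }u.
\]
The maximum of $V$ is therefore attained at $p^*$, where $V=0$. Since $\KL(u\|p^*)\le C(u-p^*)^2$, this is vertex stability.

For (b), we compute
\[
L'(\tfrac12)=0,\qquad L''(\tfrac12)=\tfrac{90}{256}-2<0,\qquad V(1)=1-\tfrac{11}{1024}-\log2>0.
\]
So $V$ is maximized at some $u\ne1/2$. If \eqref{eq:old} held, both variances above would be $o(n^2)$, and deviations of $\deg_1$ of order $n$ would have probability $O(e^{-cn})$. This contradicts \eqref{eq:degree} at $u$.
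\end{proof}

Many non-global wells do satisfy the condition. In each of the three non-global wells simulated in \cite{W1}, one has $Q(y)\le1.96\,y^2$ for $|y|\le1$. They are vertex-stable on $[0,1]$ by Pinsker's inequality, so Theorem \ref{thm:main} applies to them with no degree restriction.

\end{document}
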